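\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of the sharp lifespan estimate for the compressible Euler
system with critical time-dependent damping in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Lai and Su proved the sharp lower bound on the lifespan of small
irrotational solutions to the compressible Euler system in $\R^2$ with damping
coefficient $\mu/(1+t)$, $0<\mu\le1$. We give a short proof that works directly
with the first order system. It rests on one weighted energy identity, in which
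the damping and the derivatives of a self-similar weight add up to a perfect
square. Apart from the usual Sobolev embeddings, the proof quotes only the local
theory of symmetric hyperbolic systems.
\end{abstract}

\section{Introduction}

We study how long the solution of the following Cauchy problem in $\R^2$ stays
smooth:
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=-\frac{\mu}{1+t}\,\rho u,\\
&\rho(0,x)=\bar\rho+\epsilon\rho_0(x),\qquad u(0,x)=\epsilon u_0(x).
\end{aligned}
\right.
\end{equation}
Here $\rho>0$ is the density, $u=(u_1,u_2)$ is the velocity, and the pressure is
$p=\rho^\gamma/\gamma$ with $\gamma>1$. The background density $\bar\rho>0$ and
the damping strength $\mu$ are fixed, and $\epsilon>0$ is small. We write
$T_{\max}$ for the lifespan of the smooth solution.

\subsection{Review of the literature}

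\subsubsection{Euler system without damping}
For $\mu=0$, small perturbations can produce singularities, as Sideris
\cite{S85} showed in $\R^3$ and Rammaha \cite{Ra} in $\R^2$. Irrotational flows
live for a time at least $\exp(c/\epsilon)$ in $\R^3$ and $c\epsilon^{-2}$ in
$\R^2$, see Sideris \cite{S91,S97}. The method of \cite{S97} uses the invariance
of the equations under translations, rotations and scaling. A weighted bound for
the gradient, of the kind found by Klainerman and Sideris \cite{KS}, takes the
place of Lorentz invariance.

\subsubsection{Euler system with damping}
For the coefficient $\mu/(1+t)$ in $\R^n$, $n\le 3$, the value $\mu=3-n$
separates blow-up from global existence for small irrotational data.
Table~\ref{tab} lists the results closest to our subject. The blow-up statements
and the upper bounds require suitable conditions on the data.

\begin{table}[htb]
\centering
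\caption{Euler system with damping coefficient $\mu/(1+t)$}\label{tab}
\smallskip
\small
\begin{tabular}{|l|l|}
\hline
\textbf{Authors}&\textbf{Result}\\ \hline
Sugiyama \cite{Su}&$n=1$, $\mu\le2$: sharp upper and lower lifespan bounds\\ \hline
Hou, Witt and Yin \cite{HWY}&$n=3$, $\mu>0$, $\curl u_0=0$: global existence\\ \hline
Hou and Yin \cite{HY}&$n=2$, $\mu>1$, $\curl u_0=0$: global existence\\
&$n=2$, $\mu\le1$: blow-up\\ \hline
Lai and Schiavone \cite{LS}&$n=2$, $\mu<1$: $T_{\max}\le C\epsilon^{-2/(1-\mu)}$\\
&$n=2$, $\mu=1$: $T_{\max}\le\exp(C/\epsilon)$\\ \hline
Cai, Lai and Su \cite{CLS}&$n=2$, $0<\mu\le1$, $\curl u_0=0$: matching lower bounds\\ \hline
\end{tabular}
\end{table}

Our aim is a simpler proof of the last result. The difficulty is that the
damping acts on the velocity alone, so the usual energy identity for
\eqref{euler} gives no rate of decay. In \cite{CLS}, as in \cite{HY}, decay is
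obtained by passing to second order damped wave equations. The resulting proof
has to handle linear commutator errors and five kinds of quadratic and cubic
terms. It uses four functionals with up to six derivatives, three weighted
Sobolev inequalities, the inequalities of Hardy and Poincar\'e, and a separate
induction to recover the velocity.

We keep the first order system and put a weight into its $L^2$ energy. For
$\bar\rho=1$ and data supported in $|x|<R$, the weight is
\[
w^2=\Big(1-\frac{|x|^2}{(1+R+t)^2}\Big)^{-\mu}.
\]
The derivatives of $w^2$ complete the damping term to a square
(Lemma~\ref{lem:energy}), so the weighted energy of a linear solution does not
increase. Near the wave front $w$ has size $(1+t)^{\mu/2}$, and this is exactly
the extra decay that is needed. Deep inside the light cone the weight gains
nothing, but there a spatial derivative already gains a factor $(1+t)^{-1}$. We
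also centre the scaling field at $t=-1$, which makes it an exact symmetry of the
damped system. As a result there are no linear errors, the nonlinearity is a
single bilinear form, and two functionals with four derivatives suffice.

The rest of the scheme is that of the undamped problem \cite{S97,KS}. Weights
whose derivatives produce a favourable square are familiar from Alinhac's ghost
weight \cite{Al}, from Lindblad and Rodnianski \cite{LR} and, for damped waves,
from Todorova and Yordanov \cite{TY}. We have not found the particular identity
of Lemma~\ref{lem:energy} in the literature.

The theorem to be proved is the following.

\begin{thm}[Cai, Lai and Su \cite{CLS}]\label{main}
Let $0<\mu\le1$, and suppose that
\begin{itemize}
\item $\rho_0$ and $u_0$ are smooth, with compact support in $\{|x|<R\}$ for
some $R>0$;
\item $\curl u_0=0$ on $\R^2$.
\end{itemize}
There are $\epsilon_0,c>0$, determined by $(\rho_0,u_0)$ and the constants
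$\mu,\gamma,\bar\rho$, such that for $0<\epsilon\le\epsilon_0$ the problem
\eqref{euler} has a solution $(\rho,u)\in C^\infty([0,T_\epsilon]\times\R^2)$
with $\rho>0$, where
\begin{equation}\label{life}
T_\epsilon=
\begin{cases}
c\,\epsilon^{-\frac{2}{1-\mu}},&0<\mu<1,\\
\exp(c/\epsilon),&\mu=1.
\end{cases}
\end{equation}
\end{thm}

\begin{rem}
For $\mu=1$ the time is printed in \cite[Theorem 1.1]{CLS} as
$C\exp(\epsilon^{-1})$. The proof there defines it by
$\epsilon\ln(1+T_\epsilon)=1/M$ with $M$ large, which agrees with \eqref{life}.
The constant does have to be in the exponent. Indeed, let $\bar\rho=1$ and
$(\rho_0,u_0)=(\psi,-\nabla\psi)$, where $\psi\ge0$ is a nonzero bump function
in the unit disc. These data satisfy the positivity conditions of
\cite[Theorem 2]{LS}, which gives $T_{\max}\le\exp(K/\epsilon)$ for some $K$ and
all small $\epsilon$. For the profile $2K(\rho_0,u_0)$ we then have
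$T_{\max}\le\exp(1/(2\epsilon))$. This remark is not used below.
\end{rem}

\begin{rem}
Let $\bar c=\bar\rho^{(\gamma-1)/2}$. Replacing $(\rho,u)(t,x)$ by
$(\rho/\bar\rho,\,u/\bar c)(t,\bar cx)$ preserves the equations, the form of the
hypotheses, and $t,\mu,\epsilon$. We therefore take $\bar\rho=1$. The radius $R$
remains arbitrary.
\end{rem}

Section~2 sets up the first order system and proves three linear inequalities.
Section~3 deduces Theorem~\ref{main} from a bootstrap lemma. Section~4 bounds
the bilinear terms, and Sections~5 and~6 use these bounds to prove the bootstrap
lemma.

\section{Preliminaries}

We write $r=|x|$, $\nabla=(\partial_1,\partial_2)$, $v^\perp=(-v_2,v_1)$ and
$\curl v=\partial_1v_2-\partial_2v_1$. The norms of $L^2(\R^2)$ and
$L^\infty(\R^2)$ are $\|\cdot\|$ and $|\cdot|_\infty$. The notation
$A\lesssim B$ means $A\le CB$ with $C$ depending only on $R,\mu,\gamma$.

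\subsection{Reformulating as a symmetric hyperbolic system}
Put $\kappa=\frac{\gamma-1}{2}$, $\theta=(\rho^\kappa-1)/\kappa$ and
$U=(\theta,u)$. For a pair $V=(h,v)$ of a scalar and a vector field, define
\begin{align*}
LV&=\Big(\partial_th+\dv v,\ \ \partial_tv+\nabla h+\frac{\mu}{1+t}\,v\Big),\\
Q(U,V)&=\big(u\cdot\nabla h+\kappa\theta\dv v,\ \
u\cdot\nabla v+\kappa\theta\nabla h\big).
\end{align*}
As long as $1+\kappa\theta>0$, the problem \eqref{euler} is equivalent to
\begin{equation}\label{sys}
\boxed{LU+Q(U,U)=0,}\qquad
U(0)=\Big(\frac{(1+\epsilon\rho_0)^\kappa-1}{\kappa},\ \epsilon u_0\Big).
\end{equation}
We always assume $\epsilon\le1$ and $\epsilon|\rho_0|_\infty\le\frac12$. The
form $Q$ is bilinear, $|Q(U,V)|\lesssim|U||\nabla V|$, and
\begin{align}
2V\cdot LV&=\partial_t|V|^2+2\dv(hv)+\frac{2\mu}{1+t}|v|^2,\label{VL}\\
2V\cdot Q(U,V)&=u\cdot\nabla|V|^2+2\kappa\theta\dv(hv).\label{VQ}
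\end{align}

The system \eqref{sys} is symmetric hyperbolic for all values $U\in\R^3$. The
classical local theory (\cite{Ka}, \cite[Chapter 2]{Ma}, \cite[Chapter 16]{Ta})
gives the following.

\begin{thm}[Local existence and continuation]\label{local}
The problem \eqref{sys} has a unique maximal solution $U$ that belongs to
$C^\infty([0,T_{\max});H^k(\R^2))$ for every $k$, where $0<T_{\max}\le\infty$.
If $T_{\max}<\infty$, then $\|U(t)\|_{H^3}$ is unbounded on $[0,T_{\max})$.
\end{thm}

From now on $U$ and $T_{\max}$ refer to this solution.

\begin{lem}\label{lem:support}
For $0\le t<T_{\max}$, $U(t)$ is supported in $D_t=\{r\le R+t\}$ and
$\curl u(t)=0$.
\end{lem}

\begin{proof}
Let $e(t)=\int_{r>R+t}|U|^2dx$. By \eqref{sys}, \eqref{VL} and the divergence
theorem,
\[
e'(t)\le\int_{r=R+t}\big(2|\theta||u|-|U|^2\big)\,ds+C|\nabla U|_\infty e(t)
\le C|\nabla U|_\infty e(t).
\]
Since $e(0)=0$, we get $e\equiv0$. The vorticity $\omega=\curl u$ vanishes at
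$t=0$ and solves the linear transport equation
$\partial_t\omega+u\cdot\nabla\omega+(\dv u+\frac{\mu}{1+t})\omega=0$. Hence
$\omega\equiv0$.
\end{proof}

\subsection{Vector fields and equations of derivatives}
Let
\[
S=(1+t)\partial_t+x\cdot\nabla,\qquad \Omega=x_1\partial_2-x_2\partial_1,\qquad
\widetilde\Omega(h,v)=(\Omega h,\ \Omega v-v^\perp),
\]
and $(Z_1,Z_2,Z_3,Z_4)=(\partial_1,\partial_2,\widetilde\Omega,S)$. For a word
$\alpha=(\alpha_1,\dots,\alpha_k)$ in the letters $1,2,3,4$, possibly empty, we
set $Z^\alpha=Z_{\alpha_1}\cdots Z_{\alpha_k}$ and $|\alpha|=k$.

\begin{lem}\label{lem:commute}
For every word $\alpha$, the pair $Z^\alpha U(t)$ is supported in $D_t$, its
vector part is curl free, and
\begin{equation}\label{commuted}
\boxed{LZ^\alpha U=-\sum_{(\beta,\delta)}Q(Z^\beta U,Z^\delta U).}
\end{equation}
The sum runs over the $2^{|\alpha|}$ ways of splitting $\alpha$ into two
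complementary subwords. In particular $|\beta|+|\delta|=|\alpha|$.
\end{lem}

\begin{proof}
Put $\widehat Z_j=Z_j$ for $j\le3$ and $\widehat Z_4=S+1$. For all smooth pairs
$V,W$,
\begin{equation}\label{leibniz}
\widehat Z_jLV=LZ_jV,\qquad \widehat Z_jQ(W,V)=Q(Z_jW,V)+Q(W,Z_jV).
\end{equation}
This is clear for $j=1,2$. For $j=3$, let $O_s$ be the rotation by the angle $s$
and $V_s(t,x)=(h(t,O_sx),O_s^{-1}v(t,O_sx))$. Then $(LV)_s=L(V_s)$ and
$Q(W,V)_s=Q(W_s,V_s)$, and we differentiate at $s=0$. For $j=4$, use
$(S+1)\partial=\partial S$ for $\partial\in\{\partial_t,\partial_1,\partial_2\}$
and $(S+1)\frac{v}{1+t}=\frac{Sv}{1+t}$.

Applying \eqref{leibniz} repeatedly to \eqref{sys} gives \eqref{commuted}. The
other claims follow from Lemma~\ref{lem:support}, because
$\curl(\Omega v-v^\perp)=\Omega\curl v$ and $\curl Sv=(S+1)\curl v$.
\end{proof}

\subsection{Three linear inequalities}
In the region $r<1+R+t$, define
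\[
\tau=1+R+t,\qquad y=\frac x\tau,\qquad \sigma=\tau(1-|y|^2),\qquad
w=\Big(\frac\tau\sigma\Big)^{\frac\mu2}=(1-|y|^2)^{-\frac\mu2}.
\]
The weights $\sigma$ and $w$ are smooth and radial, and they will only multiply
functions supported in $D_t$. On $D_t$ we have
\begin{equation}\label{sigma}
1\le\tau-r\le\sigma\le2(\tau-r),\qquad w\ge1.
\end{equation}
Since $\nabla\sigma=-2y$ and $\nabla^2\sigma$ are bounded, we also have on $D_t$
\begin{equation}\label{dweight}
|\nabla m|+|\nabla^2m|\lesssim\frac m\sigma\le m
\qquad\text{for }m\in\{w,\ w^2,\ \sigma w\}.
\end{equation}
In the next three lemmas, $V=(h,v)$ is any smooth pair on $[0,T]\times\R^2$ such
that $V(t)$ is supported in $D_t$ for each $t$. The first lemma is the key to the
paper.

\begin{lem}[Weighted energy inequality]\label{lem:energy}
We have
\[
\frac{d}{dt}\|wV\|^2\le2\int_{\R^2}w^2\,V\cdot LV\,dx.
\]
\end{lem}

\begin{proof}
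From $w^2=(1-|y|^2)^{-\mu}$ and $1+t\le\tau$ we get
\[
\partial_tw^2=-\frac{2\mu w^2}{\sigma}|y|^2,\qquad
\nabla w^2=\frac{2\mu w^2}{\sigma}\,y,\qquad
\frac{2\mu w^2}{1+t}\ge\frac{2\mu w^2}{\tau}=\frac{2\mu w^2}{\sigma}(1-|y|^2).
\]
Multiplying \eqref{VL} by $w^2$ therefore gives
\begin{align*}
2w^2\,V\cdot LV-\partial_t\big(w^2|V|^2\big)-2\dv\big(w^2hv\big)
&\ge\frac{2\mu w^2}{\sigma}
\Big[|y|^2\big(h^2+|v|^2\big)-2h\,y\cdot v+(1-|y|^2)|v|^2\Big]\\
&=\frac{2\mu w^2}{\sigma}\,|v-hy|^2\ \ge\ 0.
\end{align*}
Now integrate over $\R^2$.
\end{proof}

The second lemma is a weighted form of the gradient estimates in \cite{KS,S97}.
It is the only step that needs the flow to be irrotational.

\begin{lem}[Klainerman--Sideris type inequality]\label{lem:KS}
If $\curl v=0$, then
\[
\|\sigma w\nabla V\|\lesssim\sum_{|\alpha|\le1}\|wZ^\alpha V\|+\tau\|wLV\|.
\]
\end{lem}

\begin{proof}
Let $G=\sum_{|\alpha|\le1}|Z^\alpha V|+\tau|LV|$. From
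$\partial_1v_2=\partial_2v_1$ we get $(x\cdot\nabla)v=x\dv v+(\Omega v)^\perp$.
Hence
\[
(1+t)LV-SV=\Big((1+t)\dv v-x\cdot\nabla h,\ \
(1+t)\nabla h-x\dv v-(\Omega v)^\perp+\mu v\Big).
\]
As $|\Omega v|\le|\widetilde\Omega V|+|V|$ and $R|\nabla V|\lesssim G$, it
follows that
\[
\tau|\dv v|\le r|\nabla h|+CG,\qquad \tau|\nabla h|\le r|\dv v|+CG.
\]
Adding these inequalities and using \eqref{sigma}, we find
$\sigma(|\dv v|+|\nabla h|)\lesssim G$. Thus
\[
\|\sigma w\dv v\|+\|\sigma w\nabla h\|\lesssim\|wG\|.
\]
For a smooth vector field $f$ with compact support, integration by parts gives
$\|\nabla f\|^2=\|\dv f\|^2+\|\curl f\|^2$. Take $f=\sigma wv$. Since
$|\nabla(\sigma w)|\lesssim w$ by \eqref{dweight}, we obtain
$\|\sigma w\nabla v\|\lesssim\|\sigma w\dv v\|+\|wv\|\lesssim\|wG\|$.
\end{proof}

The third lemma turns the weight into decay in time.

\begin{lem}[Weighted Sobolev inequality]\label{lem:sobolev}
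We have
\[
|\sigma^{-1}V|_\infty\lesssim
\tau^{-\frac{1+\mu}2}\sum_{|\alpha|\le2}\|wZ^\alpha V\|,\qquad
|\nabla V|_\infty\lesssim
\tau^{-\frac{1+\mu}2}\sum_{|\alpha|\le2}\|\sigma w\nabla Z^\alpha V\|.
\]
\end{lem}

\begin{proof}
We start from the classical bound (compare \cite{Kl})
\begin{equation}\label{radial}
(1+r)^{\frac12}|f(x)|\lesssim\|f\|_{H^2}+\|\Omega f\|_{H^1},
\qquad f\in C_c^\infty(\R^2).
\end{equation}
For $r\le1$ it follows from $H^2(\R^2)\subset L^\infty(\R^2)$. For $r\ge1$, the
embedding $H^1(\mathbb S^1)\subset L^\infty(\mathbb S^1)$ and integration along
rays give
\[
r|f(x)|^2\lesssim\sum_{j=0}^1r\int_{\mathbb S^1}|\Omega^jf(r\xi)|^2d\xi
\le2\sum_{j=0}^1\int_{|z|\ge r}|\Omega^jf|\,|\nabla\Omega^jf|\,dz,
\]
and \eqref{radial} follows by Cauchy--Schwarz.

On $D_t$ we have $(1+r)\sigma\ge\sigma+r\ge\tau$ by \eqref{sigma}. Since
$\sigma\ge1$ and $\mu\le1$, this implies
\[
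(1+r)^{\frac12}w\ge\Big(\frac\tau\sigma\Big)^{\frac{1+\mu}2}
\ge\sigma^{-1}\tau^{\frac{1+\mu}2}.
\]
It remains to apply \eqref{radial} to $f=wV$ and to $f=\sigma w\,\partial_iV$.
On the right side, $\Omega$ commutes with the radial weights, and their
derivatives are bounded by \eqref{dweight}. Moreover
$\Omega V=\widetilde\Omega V+(0,v^\perp)$, $[\Omega,\partial_1]=-\partial_2$ and
$[\Omega,\partial_2]=\partial_1$. So the right side of \eqref{radial} is bounded
by a constant times the first or the second sum in the statement, respectively.
\end{proof}

\section{Reduction to a bootstrap argument}

\subsection{Weighted energies}
For $0\le t<T_{\max}$, define the energy and the auxiliary energy by
\[
E(t)=\Big(\sum_{|\alpha|\le4}\|wZ^\alpha U(t)\|^2\Big)^{\frac12},\qquad
\chi(t)=\sum_{|\alpha|\le3}\|\sigma w\nabla Z^\alpha U(t)\|.
\]
Both are finite and continuous, since $U$ is smooth and supported in $D_t$. As
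$w\ge1$,
\begin{equation}\label{H3}
|U|_\infty\lesssim\|U\|_{H^3}\lesssim E.
\end{equation}
The datum $U(0)$ is supported in $D_0$ and is $O(\epsilon)$ in every $C^k$ norm.
By \eqref{sys}, the same holds for each $\partial_t^jU(0)$. We can therefore fix
$M>0$, independent of $\epsilon$, such that
\begin{equation}\label{E0}
E(0)\le\tfrac14M\epsilon.
\end{equation}

\subsection{Bootstrap procedure}
Let $a>0$ be a small constant, to be chosen in terms of $M,R,\mu,\gamma$. For
$0<\epsilon\le a$, define $T^*_\epsilon$ by
\begin{equation}\label{Tstar}
\epsilon\int_0^{T^*_\epsilon}(1+s)^{-\frac{1+\mu}2}ds=a.
\end{equation}
Explicitly,
\begin{equation}\label{explicit}
T^*_\epsilon=
\begin{cases}
\Big(1+\dfrac{(1-\mu)a}{2\epsilon}\Big)^{\frac2{1-\mu}}-1
\ \ge\ \Big(\dfrac{(1-\mu)a}{2\epsilon}\Big)^{\frac2{1-\mu}},&0<\mu<1,\\[2ex]
e^{a/\epsilon}-1\ \ge\ e^{a/(2\epsilon)},&\mu=1.
\end{cases}
\end{equation}
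In both cases $\epsilon(1+T^*_\epsilon)^{\frac{1-\mu}2}
=\epsilon+\frac{1-\mu}{2}a\le2a$. Since $\tau\le(1+R)(1+t)$, we get
\begin{equation}\label{small}
\epsilon\,\tau^{\frac{1-\mu}2}\le2(1+R)a\qquad\text{for }0\le t\le T^*_\epsilon.
\end{equation}

\begin{lem}[Bootstrap lemma]\label{lem:boot}
There is $a>0$ with the following property. Let $0<\epsilon\le a$,
$T\le T^*_\epsilon$ and $T<T_{\max}$. If
\begin{equation}\label{assume}
\boxed{E(t)\le M\epsilon\quad\text{on }[0,T],}
\end{equation}
then $E(t)\le\frac12M\epsilon$ on $[0,T]$.
\end{lem}

We prove this lemma in Section~6, and first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{E0}, Lemma~\ref{lem:boot} and the continuity of $E$, we have
$E\le M\epsilon$ on $[0,T^*_\epsilon]\cap[0,T_{\max})$. Then \eqref{H3} and
Theorem~\ref{local} force $T_{\max}>T^*_\epsilon$. If $\epsilon_0\le a$ is small
enough, \eqref{H3} also gives $1+\kappa\theta\ge\frac12$ on
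$[0,T^*_\epsilon]\times\R^2$. Thus $\rho=(1+\kappa\theta)^{1/\kappa}$ is smooth
and positive there, and $(\rho,u)$ solves \eqref{euler}. By \eqref{explicit},
$T^*_\epsilon$ is at least the time \eqref{life} for a suitable $c>0$.
\end{proof}

\section{Forcing estimate}

The two lemmas of this section hold for all $t<T_{\max}$, with no smallness
assumption. Both rely on the following consequence of Lemma~\ref{lem:sobolev}:
\begin{equation}\label{decay}
|\sigma^{-1}Z^\beta U|_\infty\lesssim\tau^{-\frac{1+\mu}2}E\quad(|\beta|\le2),
\qquad
|\nabla Z^\delta U|_\infty\lesssim\tau^{-\frac{1+\mu}2}\chi\quad(|\delta|\le1).
\end{equation}

\begin{lem}\label{lem:product}
If $|\beta|+|\delta|\le4$ and $|\delta|\le3$, then
\[
\|wQ(Z^\beta U,Z^\delta U)\|\lesssim\tau^{-\frac{1+\mu}2}E\chi.
\]
\end{lem}

\begin{proof}
If $|\beta|\le2$, we bound the left side by
$C|\sigma^{-1}Z^\beta U|_\infty\|\sigma w\nabla Z^\delta U\|$. Otherwise
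$|\delta|\le1$, and we bound it by
$C\|wZ^\beta U\|\,|\nabla Z^\delta U|_\infty$. In either case \eqref{decay}
gives the claim.
\end{proof}

The term in which all the vector fields fall on the second argument of $Q$ is
handled by symmetry.

\begin{lem}\label{lem:top}
If $|\alpha|\le4$, then
\[
\Big|\int_{\R^2}w^2\,Z^\alpha U\cdot Q(U,Z^\alpha U)\,dx\Big|
\lesssim\tau^{-\frac{1+\mu}2}(E+\chi)E^2.
\]
\end{lem}

\begin{proof}
Write $V=(h,v)=Z^\alpha U$. By \eqref{VQ} and integration by parts,
\[
2\int_{\R^2}w^2\,V\cdot Q(U,V)\,dx
=-\int_{\R^2}\Big(\dv(w^2u)\,|V|^2+2\kappa h\,v\cdot\nabla(w^2\theta)\Big)dx.
\]
By \eqref{dweight} and \eqref{decay},
\[
|\nabla(w^2U)|\lesssim w^2\big(\sigma^{-1}|U|+|\nabla U|\big)
\lesssim w^2\,\tau^{-\frac{1+\mu}2}(E+\chi).
\]
Since $\|wV\|\le E$, the claim follows.
\end{proof}

\section{The estimate of the auxiliary energy}

\begin{lem}\label{lem:chi}
If $a$ is small enough, then under the hypotheses of Lemma~\ref{lem:boot} we
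have $\chi\lesssim E$ on $[0,T]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:commute}, we may apply Lemma~\ref{lem:KS} to $V=Z^\alpha U$
for $|\alpha|\le3$. For these words, Lemma~\ref{lem:product} covers every term
on the right of \eqref{commuted}. Summing over $\alpha$, we get
\[
\chi\le C_1E+C_1\tau^{\frac{1-\mu}2}E\,\chi,\qquad C_1=C_1(R,\mu,\gamma).
\]
By \eqref{assume} and \eqref{small}, $\tau^{\frac{1-\mu}2}E\le2(1+R)Ma$. If
$4C_1(1+R)Ma\le1$, the last term is at most $\chi/2$, and so $\chi\le2C_1E$.
\end{proof}

\section{The estimate of $E$}

\begin{proof}[Proof of Lemma~\ref{lem:boot}]
For $|\alpha|\le4$, Lemma~\ref{lem:energy} and \eqref{commuted} give
\[
\frac{d}{dt}\|wZ^\alpha U\|^2\le-2\sum_{(\beta,\delta)}
\int_{\R^2}w^2\,Z^\alpha U\cdot Q(Z^\beta U,Z^\delta U)\,dx.
\]
Lemma~\ref{lem:top} bounds the term in which $\beta$ is empty. Every other term
has $|\delta|\le3$, and is bounded by Cauchy--Schwarz and
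Lemma~\ref{lem:product}. Summing over $\alpha$, we obtain
\[
\frac{d}{dt}E^2\lesssim\tau^{-\frac{1+\mu}2}(E+\chi)E^2.
\]
By Lemma~\ref{lem:chi}, \eqref{assume} and $\tau\ge1+t$, it follows that on
$[0,T]$
\[
\frac{d}{dt}E^2\le C_2M\epsilon\,(1+t)^{-\frac{1+\mu}2}E^2,
\qquad C_2=C_2(R,\mu,\gamma).
\]
Gronwall's inequality and \eqref{Tstar} now yield $E(t)^2\le e^{C_2Ma}E(0)^2$.
Choose $a$ so that $4C_1(1+R)Ma\le1$ and $C_2Ma\le1$. Then
$E(t)\le2E(0)\le\frac12M\epsilon$ by \eqref{E0}.
\end{proof}

\end{document}
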